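\documentclass{article}
\usepackage{amsmath}
\usepackage{microtype}
\usepackage[top=2.4cm, bottom=2.4cm, left=3cm, right=3cm]{geometry}

\newcommand{\as}{\alpha_{\mathrm s}}
\newcommand{\msbar}{\overline{\mathrm{MS}}}
\newcommand{\Li}{\mathrm{Li}_2}
\newcommand{\dd}{\mathrm d}
\newcommand{\RE}{\mathrm{Re}\,}

\title{Towards nuclear PDFs beyond NNLO: fiducial electroweak-boson production to all orders at small $x$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Abstract}

Electroweak-boson data from p+Pb collisions enter analyses of nuclear parton distribution functions (nPDFs) with at most next-to-next-to-leading order (NNLO) accuracy. The NNLO corrections are still large for the low-mass Drell-Yan (DY) data, which reach small momentum fractions $x$. Here we extend the calculation of these observables to all orders in the small-$x$ limit. For $\gamma^*$, $Z$ and $W^\pm$ production with general lepton cuts, we derive the leading tower of small-$x$ terms in the $\msbar$ coefficient functions. The dependence on the lepton momenta and on the proton-side kinematics is exact. At each order the kernel is a short combination of harmonic polylogarithms of one variable, and we give the N$^3$LO and N$^4$LO terms explicitly. Special cases reproduce the resummed total cross section and a known three-loop result. Where the cuts remove the Born term, we prove lower bounds on the NNLO and N$^3$LO coefficients for any non-negative proton PDFs. The result provides the hard cross sections needed for a small-$x$ resummed version of the TUJU21 analysis. We do not perform a new fit.

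\section{Introduction}

The accuracy of a nuclear PDF set is limited by that of the cross sections used to fit it. The EPPS21, nNNPDF3.0 and nCTEQ26 analyses \cite{EPPS,nNNPDF,nCTEQ} work at next-to-leading order (NLO), while TUJU21 \cite{TUJU} combines deep inelastic scattering (DIS) with LHC $W^\pm$ and $Z$ data at NNLO. Its authors found NNLO corrections exceeding 20\% at the edges of the rapidity range of the CMS low-mass DY measurement \cite{CMS}. A recent NNLO study of the p+Pb data also finds the largest corrections in this sample \cite{Chen26}. Fiducial N$^3$LO results have been obtained numerically for p+p collisions \cite{Chen22}. The low-mass data probe the nucleus down to $x$ of a few times $10^{-4}$, where each further order brings another power of $\ln x$.

These logarithms have been resummed for the evolution and for neutral- and charged-current DIS \cite{CH,HELL}, and the results are available in \textsc{xFitter} \cite{xFitter}. The resummed proton fit of Ref.~\cite{NNPDFsx}, however, had to drop much of the $W$ and $Z$ data, because the corresponding coefficient functions were missing. Resummed DY results exist for the total cross section \cite{MB} and for the boson transverse momentum \cite{Marzani}, and work on boson rapidity and double-differential distributions was reported in Ref.~\cite{talk}. Lepton distributions have been studied in the colour-dipole approach \cite{BHQ,MSS,BGS}. In particular, Ref.~\cite{MSS} gives hypergeometric Mellin transforms of the four photon structure functions. Those calculations use an unintegrated gluon density and do not give the collinear coefficient functions that an nPDF fit requires. Here we derive these coefficient functions, fully differential in the leptons and including the parity-violating terms. To our knowledge, this is the first all-order small-$x$ result for fiducial $\gamma^*$, $Z$ and $W^\pm$ cross sections in collinear factorization.

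\section{Analysis framework}

We work at leading twist with massless quarks and leptons, and set all scales to the lepton-pair mass $Q$. We use $p^\pm=p^0\pm p^3$, write transverse vectors as complex numbers, and abbreviate $\bar z=1-z$, and similarly for other fractions. The proton moves in the plus direction. For a pair of rapidity $y$ we define $x_{1,2}=Qe^{\pm y}/\sqrt s$.

A Born channel $c$ is specified by a quark or antiquark $i$ from the proton, its partner $j$ from the nucleus, and the helicities of the quark and lepton lines. Let $\ell_1$ be the lepton, particle or antiparticle, that has the same helicity as $i$, and let $\ell_2$ be the other one. The pair carries a fraction $z$ of the plus momentum of $i$, and its transverse momentum $q_T$ lies along the real axis. We parametrize the decay by
\begin{equation}
\ell_1^+=uq^+,\qquad \ell_{1T}=uq_T+\kappa_\ell,\qquad \kappa_\ell=Q\sqrt{u\bar u}\,e^{i\phi},\qquad \dd\Omega=\dd u\,\frac{\dd\phi}{2\pi}.
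\end{equation}
The cuts and the binning are described by a bounded function $\Theta(\ell_1,\ell_2)$, invariant under rotations about the beam. We combine it with the proton PDF into the weight
\begin{equation}
W=x_pf_i^{\,p}(x_p)\,\Theta(\ell_1,\ell_2),\qquad x_p=\frac{x_1}{z}\sqrt{1+q_T^2/Q^2},
\end{equation}
which vanishes for $x_p>1$. Its value at $z=1$, $q_T=0$ is denoted by $W_0$. We require that, for some $0<\nu\le1$,
\begin{equation}
\int\dd\Omega\,|W-W_0|\le \mathrm{const}\times(\bar z+q_T/Q)^\nu .
\label{eq:holder}
\end{equation}
For smooth PDFs, the usual cuts on lepton transverse momenta, pseudorapidities and the transverse mass satisfy this with $\nu=1/2$. Indeed, a small $q_T$ moves the boundary of the accepted region by $\mathcal O(q_T/Q)$, or by $\mathcal O(\sqrt{q_T/Q})$ at a Jacobian peak.

The cross section per nucleon is written as
\begin{equation}
\sigma=\sum_c\int\dd Q^2\dd y\;\sigma_c(Q^2)\sum_{j'}\int_{x_2}^1\dd x\;C_{j'}(x_2/x)\,f^A_{j'}(x,Q^2).
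\label{eq:sigma}
\end{equation}
The Born factor $\sigma_c$ contains the couplings, CKM elements and boson propagators. For a photon it equals $\pi\alpha^2e_i^2/(9Q^4)$ for each of the four helicity choices. The functions $C_{j'}$ include the integral over the proton PDF. At Born level,
\begin{equation}
C_j(z_2)=B\,\delta(1-z_2),\qquad B=3\int\dd\Omega\;u^2\,W_0 .
\end{equation}
Small-$x$ logarithms correspond to poles of $C(N)=\int_0^1\dd z_2\,z_2^{N-1}C(z_2)$ at $N=0$. We determine all terms $\as\lambda^k$, where $\lambda=\bar\alpha_{\mathrm s}/N$ and $\bar\alpha_{\mathrm s}=C_A\as/\pi$. This is the accuracy of the DIS coefficient functions in the fits called NNLO+NLL$x$ in Ref.~\cite{NNPDFsx}. Channels with a gluon from the proton, or with the boson attached to a closed quark loop, start at $\as^2$ without a pole and belong to lower towers.

We use two published results. The first is high-energy factorization \cite{CCH,CH}, extended to differential distributions in Refs.~\cite{CFM,Muselli,BS}. Let $(\as T_R/2\pi)\,\Phi(k_T^2)$ be the lowest-order cross section for an off-shell gluon from the nucleus, in units of $\sigma_c$. It is averaged over the gluon azimuth and integrated over $\dd k^-/k^-$. Define
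\begin{equation}
h(\gamma)=\gamma^2\int_0^\infty\frac{\dd k_T^2}{k_T^2}\left(\frac{k_T^2}{Q^2}\right)^{\gamma}\Phi(k_T^2).
\label{eq:hdef}
\end{equation}
If the observable has no $g\to q\bar q$ collinear singularity, so that $h(0)=0$, then the leading poles for a gluon and for each quark or antiquark of the nucleus are
\begin{equation}
C_g=\frac{\as T_R}{2\pi}\,\frac{\mathcal R\,h(\gamma_s)}{\gamma_s},\qquad
C_q=\frac{C_F}{C_A}\left[C_g-C_g\big|_{\lambda=0}\right].
\label{eq:ktfac}
\end{equation}
The BFKL anomalous dimension and the $\msbar$ normalization factor are
\begin{equation}
\gamma_s=\lambda+2\zeta_3\lambda^4+\dots,\qquad \mathcal R=1+\tfrac83\zeta_3\lambda^3-\tfrac34\zeta_4\lambda^4+\dots
\end{equation}
At fixed $Q$ and $y$, the weight $W$ does not involve the momenta in the gluon ladder. It is therefore part of the hard process, and $x_2$ plays the role of Bjorken $x$.

The second result concerns the DIS structure function $F_2$ of one massless flavour \cite{CH}, normalized so that its Born term is $x(f_j+f_{\bar\jmath})/2$. Its function $h_2$ is analytic at $\gamma=0$ with $h_2(0)=2/3$, and
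\begin{equation}
C_{2,g}=\frac{\as T_R}{2\pi}\,\frac{\mathcal R\,h_2(\gamma_s)-G(\lambda)}{\gamma_s}.
\label{eq:dis}
\end{equation}
The pure-singlet coefficient again obeys the second relation in Eq.~(\ref{eq:ktfac}). Here $(\as T_R/2\pi)\,G$ is the resummed anomalous dimension $\gamma_{qg}$, which Ref.~\cite{CH} determines recursively to any order:
\begin{equation}
G=\tfrac23\left[1+\tfrac53\lambda+\tfrac{14}{9}\lambda^2+\left(\tfrac{82}{81}+2\zeta_3\right)\lambda^3+\left(\tfrac{122}{243}+\tfrac{25}{6}\zeta_3\right)\lambda^4+\dots\right].
\end{equation}

\section{Resulting coefficient functions}

\subsection{Off-shell cross section}

The process $i(p)+g^*(k)\to\ell_1\ell_2+\bar\jmath(p')$ has two diagrams with the same colour factor, and the gluon couples through $\gamma^+/|k_T|$. We evaluate them in light-cone variables, as in Ref.~\cite{BHQ}, but keep the leptons in the amplitude. Since $(\gamma^+)^2=0$, the intermediate quark can be put on shell in the numerator. Let $\kappa$ be the transverse momentum of the pair relative to the emitting quark, and let $D=|\kappa|^2+\bar zQ^2$.
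\begin{itemize}
\item For emission before the scattering, $\kappa=q_T$, the gluon vertex is $2\bar zp^+$, and the propagator denominator is $-D/z$.
\item For emission after the scattering, $\kappa=q_T-zk_T$, the gluon vertex is $2p^+$, and the denominator is $D/(z\bar z)$.
\end{itemize}

The sum of the diagrams is conserved, so the lepton current may be replaced by $\tilde J_\ell=J_\ell-qJ_\ell^+/q^+$. With the same notation for the quark current $J_q$, the condition $q\cdot J_\ell=0$ gives
\begin{equation}
J_q\cdot\tilde J_\ell=-\tilde J_{qT}\cdot\tilde J_{\ell T}-Q^2J_q^+J_\ell^+/(q^+)^2 .
\end{equation}
A positive-helicity current $\bar u(p_2)\gamma^\mu u(p_1)$ has the components \cite{LB}
\begin{equation}
J^+=2\sqrt{p_1^+p_2^+},\qquad J^x+iJ^y=J^+\,p_{1T}/p_1^+,\qquad J^x-iJ^y=J^+\,p_{2T}^*/p_2^+ .
\end{equation}
Relative to that of the pair, the ratios $p_T/p^+$ are $-\kappa/q^+$ and $-\kappa/(\bar zq^+)$ for the incoming and outgoing quark. They are $\kappa_\ell/(uq^+)$ and $-\kappa_\ell/(\bar uq^+)$ for $p_2=\ell_1$ and $p_1=\ell_2$. Hence
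\begin{equation}
J_q\cdot\tilde J_\ell=-\frac{2Q^2}{z}\left(a_0^2\,r'^*-b_0^2\,r'+2a_0b_0\right),\qquad r'=\frac{\kappa}{\sqrt{\bar z}\,Q},
\end{equation}
where $a_0=\sqrt u\,e^{i\phi/2}$ and $b_0=\sqrt{\bar z\bar u}\,e^{-i\phi/2}$. Reversing both helicities conjugates this expression, and reversing one exchanges the two leptons. With our definition of $\ell_1$, it therefore covers all channels.

The amplitude is thus proportional to $p^+[\Psi(r)-\Psi(r-v)]/|k_T|$, with $r=q_T/(\sqrt{\bar z}Q)$, $v=zk_T/(\sqrt{\bar z}Q)$ and
\begin{equation}
\Psi(r')=\frac{(a_0-b_0r')(a_0r'^*+b_0)}{1+|r'|^2}+a_0b_0 .
\end{equation}
The factor $p^+$ cancels against the flux, and the phase space left after the $k^-$ integral is $\dd z\,\dd q_T^2\,\dd\Omega/(z\bar z)$. We obtain
\begin{equation}
\Phi=3\int_0^1\frac{z\,\dd z}{\bar z}\int_0^\infty\dd r^2\int\dd\Omega\;W\,\frac{\langle|\Psi(r)-\Psi(r-v)|^2\rangle}{|v|^2},
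\label{eq:Phi}
\end{equation}
where the brackets average over the azimuth of $v$. The overall constant is fixed by the collinear logarithm, whose coefficient must be $B\int_0^1\dd x\,(x^2+\bar x^2)=2B/3$. This is verified in Eq.~(\ref{eq:hsub}) below.

\subsection{Mellin transform}

We introduce $w=r^2/(1+r^2)=q_T^2/(q_T^2+\bar zQ^2)$ and
\begin{equation}
a=\sqrt{\bar w}\,a_0-\sqrt w\,b_0,\qquad b=\sqrt w\,a_0+\sqrt{\bar w}\,b_0 .
\end{equation}
The transform in Eq.~(\ref{eq:hdef}) is simplified by the M\"obius substitution $r-v=(\sqrt w\,\eta+\sqrt{\bar w})/(\sqrt{\bar w}\,\eta-\sqrt w)$. It gives $v=-1/[\bar w(\eta-r)]$ and
\begin{equation}
|v|^{2\gamma-4}\,\dd^2v=\bar w^{2-2\gamma}\,\frac{\dd^2\eta}{|\eta-r|^{2\gamma}},\qquad
\Psi(r-v)-\Psi(r)=\frac{a^2\eta-b^2\eta^*-2ab}{1+|\eta|^2}.
\label{eq:mobius}
\end{equation}
For $0<\RE\gamma<1$, one Feynman parameter evaluates all the integrals that arise:
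\begin{equation}
\int\frac{\dd^2\eta}{\pi}\frac{\eta^m\,|\eta-r|^{-2\gamma}}{(1+|\eta|^2)^n}
=r^m\,\frac{\Gamma(n-1+\gamma)\Gamma(m+\gamma)\Gamma(1-\gamma)}{\Gamma(n)\Gamma(\gamma)\,m!}\;{}_2F_1(n-1+\gamma,m+\gamma;m+1;-r^2).
\end{equation}
We apply ${}_2F_1(\alpha,\beta;\delta;-r^2)=\bar w^{\alpha}\,{}_2F_1(\alpha,\delta-\beta;\delta;w)$ and define
\begin{equation}
E={}_2F_1(\gamma,-\gamma;1;w),\qquad O=\gamma w\;{}_2F_1(1+\gamma,1-\gamma;2;w).
\end{equation}
These functions obey $wE'=-\gamma O$ and $\bar wO'=\gamma E$, and their power series show that $E+O={}_2F_1(\gamma,1-\gamma;1;w)$. In units of $\Gamma(\gamma)\Gamma(1-\gamma)\bar w^\gamma$, the integrals with $(m,n)=(0,1)$, $(0,2)$, $(1,2)$ and $(2,2)$ are, respectively,
\begin{equation}
E+O,\qquad \gamma E,\qquad \gamma\sqrt{\frac{\bar w}{w}}\,O,\qquad
Y\equiv\frac{\gamma(1+\gamma)}{w}\int_0^wO\,\dd w'=\frac{\gamma}{1-\gamma}\left(\gamma E-\frac{\bar w}{w}O\right).
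\end{equation}
The last equality follows by differentiating $\gamma wE-\bar wO$. Squaring the amplitude in Eq.~(\ref{eq:mobius}), we arrive at
\begin{equation}
h(\gamma)=3\gamma\,\Gamma(1+\gamma)\Gamma(1-\gamma)\int_0^1\frac{z\,\dd z}{\bar z}\int_0^1\dd w\int\dd\Omega\;e^{\gamma\Lambda}\,S\,W,\qquad e^\Lambda=\frac{\bar z}{z^2\bar w},
\label{eq:h}
\end{equation}
with the kernel
\begin{equation}
\boxed{\;S=\big[(1-\gamma)E+O\big]X_1+\gamma E\,X_2+\gamma\sqrt{\bar w/w}\;O\,X_3+Y\,X_4 .\;}
\label{eq:S}
\end{equation}
The lepton angles enter only through
\begin{equation}
X_1=|a|^4+|b|^4,\quad X_2=4|ab|^2,\quad X_3=-4(|a|^2-|b|^2)\,\RE(ab^*),\quad X_4=-2\,\RE(a^2b^{*2}).
\end{equation}

The differential equations for $E$ and $O$, with $E(0)=1$ and $O(0)=0$, are solved to all orders in $\gamma$ by harmonic polylogarithms \cite{RV}:
\begin{equation}
E=\sum_{n\ge0}(-\gamma^2)^nH_{2,\dots,2}(w),\qquad O=\gamma\sum_{n\ge0}(-\gamma^2)^nH_{1,2,\dots,2}(w),
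\end{equation}
where the index 2 appears $n$ times. With $L=-\ln\bar w$ and $H_{1,2}=\int_0^w\dd w'\,\Li(w')/\bar w'$, the first terms of $S=\sum_n\gamma^nS_n$ are
\begin{align}
S_0&=X_1,\qquad S_1=(L-1)X_1+X_2,\nonumber\\
S_2&=-\Li(w)\,X_1+\sqrt{\bar w/w}\;L\,X_3+(1-\bar wL/w)\,X_4,\label{eq:Sn}\\
S_3&=[\Li(w)-H_{1,2}]\,X_1-\Li(w)\,X_2+(1-\bar wL/w)\,X_4 .\nonumber
\end{align}

\subsection{Collinear subtraction}

Equation~(\ref{eq:h}) cannot yet be expanded in $\gamma$, because the $z$ integral diverges at $z=1$ when $\gamma\to0$. At that point $b_0=0$ and $S=u^2U(w)$, where
\begin{equation}
U=\big[(1-\gamma)E+O\big](1-2w\bar w)+4\gamma w\bar wE-4\gamma\bar w(1-2w)O-2w\bar wY .
\end{equation}
The integral of $U$ is most easily done before the Mellin transform. Put $d=1+|r|^2$ and $d'=1+|r-v|^2$. At $z=1$ the squared amplitude is $u^2[\,|v|^2/(dd')-(1/d-1/d')^2]$, and
\begin{equation}
\int\frac{\dd^2r}{\pi}\frac{|v|^2}{dd'}=\int_0^1\frac{|v|^2\,\dd x}{1+x\bar x|v|^2},\qquad
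\int\frac{\dd^2r}{\pi}\left(\frac1d-\frac1{d'}\right)^2=\int_0^1\frac{2x\bar x|v|^2\,\dd x}{1+x\bar x|v|^2}.
\end{equation}
Since $|v|^2/(dd')=1/(1+|\eta|^2)$, the first structure corresponds to $E+O$. Taking the Mellin transforms gives
\begin{equation}
\int_0^1\frac{\dd w}{\bar w^{\gamma}}\,(E+O)=\frac{\Gamma(1-\gamma)^2}{\Gamma(2-2\gamma)},\qquad
\int_0^1\frac{\dd w}{\bar w^{\gamma}}\,U=\frac{2-\gamma}{3-2\gamma}\,\frac{\Gamma(1-\gamma)^2}{\Gamma(2-2\gamma)} .
\label{eq:ints}
\end{equation}
We now add and subtract the $z=1$ limit in Eq.~(\ref{eq:h}):
\begin{align}
\frac{h(\gamma)}{\Gamma(1+\gamma)\Gamma(1-\gamma)}={}&\frac{2-\gamma}{3-2\gamma}\,\frac{\Gamma(1-\gamma)^2}{\Gamma(2-2\gamma)}\,B\nonumber\\
&+3\gamma\int_0^1\frac{\dd z}{\bar z}\int_0^1\dd w\left(\frac{\bar z}{\bar w}\right)^{\gamma}\int\dd\Omega\,\Big[z^{1-2\gamma}S\,W-u^2U\,W_0\Big].
\label{eq:hsub}
\end{align}

To see that this can be expanded, note that $W$ is bounded and vanishes for $z<x_1$. For $\gamma$ in a compact set, $S$ is $\mathcal O(1+L)$ and differs from $u^2U$ by $\mathcal O(\sqrt{\bar z}\,(1+L))$. Moreover, $\bar z+q_T/Q\le2\sqrt{\bar z/\bar w}$. By Eq.~(\ref{eq:holder}), the $\Omega$ integral is therefore bounded by a constant times $(1+L)\min[1,(\bar z/\bar w)^{\nu/2}]$. The remaining integrals then converge locally uniformly for $-\nu/2<\RE\gamma<1$. Thus $h=\sum_nh_n\gamma^n$ is analytic at the origin, with $h_0=2B/3$. Each $h_n$ is a finite integral, obtained by expanding the integrand, and it involves only $S_0,\dots,S_{n-1}$.

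Finally, consider the DY observable minus $B$ times $F_2$. Its Born term $Bx_2(f_j-f_{\bar\jmath})/2$ is a non-singlet, and its Mellin transform $h-Bh_2$ vanishes at $\gamma=0$. Equation~(\ref{eq:ktfac}) therefore applies to this difference. When we add back $B$ times Eq.~(\ref{eq:dis}), the function $h_2$ cancels and we find
\begin{equation}
\boxed{\;C_g(N)=\frac{\as T_R}{2\pi}\,\frac{\mathcal R\,h(\gamma_s)-B\,G(\lambda)}{\gamma_s}\equiv\frac{\as T_R}{2\pi}\sum_{n\ge1}c_n\lambda^{n-1}.\;}
\label{eq:main}
\end{equation}
The quark coefficient $C_q$ follows from the second relation in Eq.~(\ref{eq:ktfac}). The subtraction has the same form as for the total cross section \cite{MB}, with the fiducial Born weight $B$ in place of unity.

Equations~(\ref{eq:S}), (\ref{eq:hsub}) and (\ref{eq:main}) are our main result. The coefficient $c_n$ belongs to N$^n$LO, and the first four are
\begin{align}
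c_1&=h_1-\tfrac{10}{9}B, & c_3&=h_3+\left(\tfrac49\zeta_3-\tfrac{164}{243}\right)B,\nonumber\\
c_2&=h_2-\tfrac{28}{27}B, & c_4&=h_4+\tfrac83\zeta_3h_1-\left(\tfrac{244}{729}+\tfrac59\zeta_3+\tfrac12\zeta_4\right)B,
\label{eq:cn}
\end{align}
where $h_2$ now denotes the Taylor coefficient of $h$. Dividing $C_g$ by $\mathcal R$ converts it to the $Q_0\msbar$ scheme of Ref.~\cite{NNPDFsx}. Exchanging the two beams gives the corresponding tower in $\ln x_1$, which is simply added.

\subsection{Comparison with known results}

For an on-shell gluon, the partonic invariants are $\hat s=D/(z\bar z)$ and $|\hat t\,|=D/z$ with $\kappa=q_T$. One finds $|a|^2=2p\cdot\ell_2/\hat s$ and $|b|^2=2p'\cdot\ell_1/\hat s$. The term $S_0$ therefore gives the familiar tree-level result $[(p\cdot\ell_2)^2+(p'\cdot\ell_1)^2]/(\hat s|\hat t\,|)$, including its parity-violating part.

Without cuts, the lepton integral of the squared amplitude gives
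\begin{equation}
3\int\dd\Omega\,S=z^2U+2\bar z\,(E+O).
\label{eq:uncut}
\end{equation}
For $W=1$, Eqs.~(\ref{eq:h}) and (\ref{eq:ints}) leave two Beta integrals in $z$, whose sum is
\begin{equation}
h(\gamma)=\frac{4\,\Gamma(1+\gamma)^2\,\Gamma(1-\gamma)^2}{(1-\gamma)(2-\gamma)(3-\gamma)} .
\end{equation}
This is the all-order result of Ref.~\cite{MB} for the total cross section.

A test that does not rely on resummation is provided by the three-loop matching coefficient $I_{qg}$ of the quark transverse-momentum distribution \cite{Luo}. We take $W=J_0(b_Tq_T)$ with $b_TQ\to\infty$, which forces $z\to1$. We also choose the factorization scale $\mu=2e^{-\gamma_E}/b_T$, which multiplies $h$ by $(Q^2/\mu^2)^\gamma$. The $z$ integral then gives $h=e^{2\gamma_E\gamma}\Gamma(1+\gamma)^2\int_0^1\dd w\,w^{-\gamma}U$, and Eq.~(\ref{eq:Sn}) yields
\begin{equation}
\int_0^1\frac{\dd w}{w^{\gamma}}\,U=\tfrac23+\tfrac{13}{9}\gamma+\left(\tfrac{71}{27}-\tfrac43\zeta_2\right)\gamma^2+\left(\tfrac{412}{81}-\tfrac{26}{9}\zeta_2-\tfrac23\zeta_3\right)\gamma^3+\dots
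\end{equation}
Hence $c_2=\frac{43}{27}-\frac23\zeta_2$ and $c_3=\frac{1072}{243}-\frac{13}{9}\zeta_2-\frac23\zeta_3$. In an expansion in $\as/4\pi$, these correspond to
\begin{equation}
z_2I^{(2)}_{qg}\to2C_AT_R\left(\tfrac{172}{27}-\tfrac83\zeta_2\right),\qquad
z_2I^{(3)}_{qg}\to2C_A^2T_R\left(\tfrac{208}{9}\zeta_2+\tfrac{32}{3}\zeta_3-\tfrac{17152}{243}\right)\ln z_2 ,
\end{equation}
in agreement with Eq.~(18) of Ref.~\cite{Luo}. That paper notes that the formulae of Ref.~\cite{Marzani} lead to $\frac{32}{9}\zeta_3$ in the last bracket. Our kernel gives the value found in the three-loop calculation.

\section{Applications}

The terms $c_1$ and $c_2$ are already contained in an NNLO calculation. Inverting the Mellin transform, the correction to be added on the nuclear side is
\begin{equation}
\Delta\sigma=\sum_c\int\dd Q^2\dd y\;\sigma_c\,\frac{\as T_R}{2\pi}\sum_{n\ge3}\frac{c_n\,\bar\alpha_{\mathrm s}^{\,n-1}}{(n-2)!}\int_{x_2}^1\dd x\,\ln^{n-2}\!\Big(\frac{x}{x_2}\Big)\Big[g^A+\frac{C_F}{C_A}\Sigma^A\Big](x,Q^2),
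\label{eq:delta}
\end{equation}
where $\Sigma^A$ is the quark singlet. The $c_n$ depend only on the cuts and the proton baseline, so they need to be computed only once for a nuclear fit. Together with resummed evolution and DIS \cite{HELL}, Eq.~(\ref{eq:delta}) and its mirror image bring every process in the TUJU21 data set to NNLO+NLL$x$ accuracy.

For rapidity distributions without lepton cuts, such as the ATLAS $Z$-boson data \cite{ATLAS}, the result simplifies further. We use Eq.~(\ref{eq:uncut}) and trade $w$ for $\xi=x_1/x_p$, so that $w=(z^2-\xi^2)/[z(z-\xi^2)]$. Then $h=\int_{x_1}^1\dd\xi\,K(\xi,\gamma)\,x_pf_i^{\,p}(x_p)$, with
\begin{equation}
K=\gamma\,\Gamma(1+\gamma)\Gamma(1-\gamma)\int_\xi^1\frac{2\xi z\,\dd z}{(z-\xi^2)^2}\left(\frac{z-\xi^2}{z\xi^2}\right)^{\gamma}\Big[z^2U+2\bar z\,(E+O)\Big].
\end{equation}
The endpoint $\xi=1$ is treated as in Eq.~(\ref{eq:hsub}).

Next we consider a mass range in which the cuts imply $q_T^2\ge\rho\,Q^2$ for some $\rho>0$, and assume $W\ge0$. Then $B=0$, and $c_1$, $c_2$ and $c_3$ are integrals of the following three densities with one and the same non-negative measure:
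\begin{align}
I_1&=X_1,\qquad I_2=(\Lambda+L-1)X_1+X_2,\nonumber\\
I_3&=\left[\tfrac12\Lambda^2+\Lambda(L-1)+\zeta_2-\Li(w)\right]X_1+\Lambda X_2+\sqrt{\bar w/w}\;L\,X_3+(1-\bar wL/w)X_4 .
\end{align}
We have $X_2\ge0$ and $e^{\Lambda+L}=\hat s|\hat t\,|/Q^4\ge(\rho+\bar z)^2/(z^2\bar z)$. Since $z^2\bar z\le4/27$, it follows that
\begin{equation}
c_2\ge\left[\ln\left(\tfrac{27}{4}\rho^2+2\rho\right)-1\right]c_1 .
\label{eq:b2}
\end{equation}
For the next order, let $\rho\ge2$, so that $\Lambda\ge\ln\rho>0$ and $L\ge\ln(1+\rho)>1$. The definitions give $|X_4|\le X_1$ and $|X_3|\le2\sqrt{X_1X_2}$. In addition, $\Li(w)\le\zeta_2$, $0\le\bar wL/w\le1$ and $\bar wL^2/w=L^2/(e^L-1)\le1$. Completing the square in $\sqrt{X_2}$ gives $I_3\ge[\frac12\Lambda^2+\Lambda(L-1)-1-1/\Lambda]X_1$. The bracket increases with both $\Lambda$ and $L$, so
\begin{equation}
c_3\ge\left[\tfrac12\ln^2\rho+\ln\rho\,\big(\ln(1+\rho)-1\big)-1-\frac{1}{\ln\rho}\right]c_1 .
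\label{eq:b3}
\end{equation}
The N$^3$LO coefficient is thus positive for any selection with $q_T\ge2Q$, and it is at least $3.8\,c_1$ for $q_T\ge3Q$. The growth with $\rho$ is related to the fragmentation logarithms of virtual-photon production \cite{BQZ}.

The CMS measurement \cite{CMS} requires lepton transverse momenta above 15 and 10~GeV. For massless leptons $Q^2+q_T^2\ge(|\ell_{1T}|+|\ell_{2T}|)^2$, and hence $\rho=(25~\mathrm{GeV}/Q)^2-1$ for $Q<25$~GeV. Equation~(\ref{eq:b2}) shows that $c_2$ is positive for $Q\le20$~GeV. At the lower edge of the mass bin, $Q=15$~GeV, it gives $c_2\ge2.2\,c_1$ at every rapidity. This has the sign of a further enhancement beyond NLO, whatever the proton PDFs are.

The bound also affects what these data say about nuclear shadowing. At leading logarithmic accuracy, $\partial g/\partial\ln\mu^2=\gamma_s[g+(C_F/C_A)\Sigma]$. Through N$^4$LO the tower is therefore proportional to $\sum_nc_n(\partial/\partial\ln\mu^2)^{n-1}x_2g^A$. When $B=0$, its ratio between p+Pb and p+p collisions at equal energy is
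\begin{equation}
R_g(x_2,Q^2)+\frac{c_2}{c_1}\,\frac{\partial R_g(x_2,\mu^2)}{\partial\ln\mu^2}\bigg|_{\mu=Q}+\dots,\qquad R_g=\frac{g^A}{g^p},
\end{equation}
where the $c_n$ are summed over channels with weights $\sigma_c$. To this order the data probe $R_g$ at $\mu^2=Q^2e^{c_2/c_1}$. For the CMS cuts at $Q=15$~GeV, this scale is above 45~GeV. The idea of absorbing the first small-$x$ term into the factorization scale was applied to DY production in Ref.~\cite{OMR}.

\section{Summary}

We have derived the leading small-$x$ tower of the $\msbar$ coefficient functions for $\gamma^*$, $Z$ and $W^\pm$ production with general lepton cuts, to all orders in $\as$. The result can be added to existing NNLO predictions, and it supplies the hard cross sections that were missing for an NNLO+NLL$x$ analysis of the TUJU21 data. It agrees with the tree-level lepton distribution, the resummed total cross section and a three-loop calculation. For cuts that remove the Born term, we have bounded the NNLO and N$^3$LO coefficients from below.

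We have improved the theoretical input of the analysis, but have not produced a new nPDF set or evaluated the corrections numerically. Our formulae and bounds concern the leading tower at leading twist. Subleading logarithms, including running-coupling effects, can be sizeable at LHC values of $x$. The change in the fitted nuclear modifications and in $\chi^2$ remains to be determined by a refit.

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}
\bibitem{EPPS} K.~J.~Eskola, P.~Paakkinen, H.~Paukkunen and C.~A.~Salgado, Eur. Phys. J. C 82 (2022) 413.
\bibitem{nNNPDF} R.~Abdul Khalek et al., Eur. Phys. J. C 82 (2022) 507.
\bibitem{nCTEQ} K.~Greve et al. (nCTEQ), arXiv:2610.13633.
\bibitem{TUJU} I.~Helenius, M.~Walt and W.~Vogelsang, Phys. Rev. D 105 (2022) 094031; arXiv:2207.04654.
\bibitem{CMS} CMS Collaboration, JHEP 05 (2021) 182.
\bibitem{Chen26} X.~Chen, A.~Huss, T.~Je\v{z}o, M.~Klasen, Z.~Li, J.-S.~Liu and J.~Niehues, arXiv:2611.36177.
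\bibitem{Chen22} X.~Chen et al., Phys. Rev. Lett. 128 (2022) 252001.
\bibitem{CH} S.~Catani and F.~Hautmann, Nucl. Phys. B 427 (1994) 475.
\bibitem{HELL} M.~Bonvini, S.~Marzani and C.~Muselli, arXiv:1708.07510.
\bibitem{xFitter} H.~Abdolmaleki et al. (xFitter), Eur. Phys. J. C 78 (2018) 621.
\bibitem{NNPDFsx} R.~D.~Ball, V.~Bertone, M.~Bonvini, S.~Marzani, J.~Rojo and L.~Rottoli, arXiv:1710.05935.
\bibitem{MB} S.~Marzani and R.~D.~Ball, Nucl. Phys. B 814 (2009) 246, arXiv:0812.3602.
\bibitem{Marzani} S.~Marzani, Phys. Rev. D 93 (2016) 054047, arXiv:1511.06039.
\bibitem{talk} M.~Bonvini, R.~Gauld, T.~Giani and S.~Marzani, \emph{Drell-Yan at small $x$}, talk by T.~Giani, Edinburgh, 10 September 2019.
\bibitem{BHQ} S.~J.~Brodsky, A.~Hebecker and E.~Quack, Phys. Rev. D 55 (1997) 2584.
\bibitem{MSS} L.~Motyka, M.~Sadzikowski and T.~Stebel, arXiv:1412.4675.
\bibitem{BGS} Y.~B.~Bandeira, V.~P.~Gon\c{c}alves and W.~Sch\"afer, arXiv:2507.06207.
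\bibitem{CCH} S.~Catani, M.~Ciafaloni and F.~Hautmann, Nucl. Phys. B 366 (1991) 135.
\bibitem{CFM} F.~Caola, S.~Forte and S.~Marzani, arXiv:1010.2743.
\bibitem{Muselli} C.~Muselli, arXiv:1710.09376.
\bibitem{BS} M.~Bonvini and F.~Silvetti, Eur. Phys. J. C 83 (2023) 267.
\bibitem{LB} G.~P.~Lepage and S.~J.~Brodsky, Phys. Rev. D 22 (1980) 2157.
\bibitem{RV} E.~Remiddi and J.~A.~M.~Vermaseren, Int. J. Mod. Phys. A 15 (2000) 725.
\bibitem{Luo} M.-x.~Luo, T.-Z.~Yang, H.~X.~Zhu and Y.~J.~Zhu, Phys. Rev. Lett. 124 (2020) 092001, arXiv:1912.05778.
\bibitem{ATLAS} ATLAS Collaboration, Phys. Rev. C 92 (2015) 044915.
\bibitem{BQZ} E.~L.~Berger, J.-W.~Qiu and X.-F.~Zhang, Phys. Rev. D 65 (2002) 034006.
\bibitem{OMR} E.~G.~de Oliveira, A.~D.~Martin and M.~G.~Ryskin, Eur. Phys. J. C 72 (2012) 2069.
\end{thebibliography}

\end{document}
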